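\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\pmo}{\{\pm1\}}

\title{List Decoding with Clustered Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When more than a quarter of the bits may be corrupted, no binary code of positive rate can be decoded uniquely, and the decoder must settle for a list of candidate messages. List decoding bounds the number of candidates, but not how much they disagree. Polyanskiy showed that under a fraction~$\delta>1/4$ of errors, some list always contains two messages at relative distance~$2\delta-o(1)$. Repetition codes meet this bound, but their lists are exponentially long.

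We determine the least possible diameter and radius of the lists of a positive-rate binary code, for every list size. In particular:
\begin{itemize}
\item With lists of constant or subexponential size, the optimal diameter is~$\min\{1,\delta/(1-2\delta)\}$ and the optimal radius is half of that. A list-decodable code can therefore guarantee a fraction greater than one half of the message bits exactly when~$\delta<1/3$.
\item With lists of size~$L$, the optimal diameter is~$\min\{1,\frac12+\frac{4\delta-1}{2(1-\delta/\tau_L)}\}$, where~$\tau_L$ is the zero-rate list-decoding threshold.
\item For a fraction~$\delta>1/2$ of erasures we also find the optimum for every~$L$. It tends to the unrestricted value~$\delta$ as~$L$ grows.
\end{itemize}
The last result solves the adversarial joint source-channel problem for the binary erasure channel in the limit of large bandwidth.
\end{abstract}

\section{Introduction}

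By the Plotkin bound~\cite{Plo60}, a binary code of positive rate cannot correct more than a~$1/4$ fraction of adversarial errors. The usual way past this barrier is list decoding~\cite{Eli57}. For any error fraction below~$1/2$ there are codes of positive rate in which every received word is consistent with only a constant number of messages.

A short list need not say much about the message. Suppose that the message is an image, and that the receiver must display something and has no side information with which to choose among the candidates. If the list contains an image and its negative, then every output gets half of the pixels wrong for one of them. If all the candidates are close to each other, then a single output serves for all of them. The usefulness of the list thus depends on how it is spread in the \emph{message} space. This is a property of the encoding map, and it is not determined by the set of codewords.

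We write~$\Delta$ for relative Hamming distance. A code is a map~$f:\pmo^k\to\pmo^n$ with~$n\ge k$. All asymptotics refer to a family of codes with~$k\to\infty$, and the family has positive rate if~$n=O(k)$.

\begin{definition*}[Diameter and radius of lists]
The \emph{$\delta$-list} of a word~$y\in\pmo^n$ is the set of messages~$x$ with~$\Delta(f(x),y)\le\delta$. The code is \emph{$(\delta,L)$-list-decodable} if every $\delta$-list has at most~$L$ elements. For~$L=\infty$ we require lists of size~$2^{o(k)}$. We define
\[
\diam_\delta(f):=\max_{\mathcal L}\ \max_{x,x'\in\mathcal L}\Delta(x,x'),
\qquad
\rad_\delta(f):=\max_{\mathcal L}\ \min_{z\in\pmo^k}\ \max_{x\in\mathcal L}\Delta(x,z),
\]
where~$\mathcal L$ ranges over the nonempty $\delta$-lists.
\end{definition*}

The radius is the worst-case fraction of wrong message bits of the best decoder that outputs a single word. It is at least half of the diameter. Polyanskiy~\cite[Section~5.2]{Pol17} examined the lists of list-decodable codes from this point of view and showed that~$\diam_\delta(f)\ge2\delta-o(1)$ whenever~$\delta>1/4$. His bound holds for every code and makes no use of the list size. To our knowledge, the optimal value for list-decodable codes had not been determined for any~$\delta>1/4$. We determine it for all~$\delta$ and all list sizes. Table~\ref{tab:main} collects the answers.

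\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.7}
\caption{Optimal diameter of the lists at positive rate. In every entry the optimal radius is half as large.}
\label{tab:main}
\begin{tabular}{|l|c|c|c|}
\hline
 & \textbf{Any list size} & \textbf{Size $2^{o(k)}$} & \textbf{Size $L$}\\ \hline
Errors, $\delta>\frac14$ & $2\delta$ \ \cite{Pol17} & $\min\{1,\frac{\delta}{1-2\delta}\}$ & $\min\{1,\frac12+\frac{4\delta-1}{2(1-\delta/\tau_L)}\}$\\ \hline
Erasures, $\delta>\frac12$ & $\delta$ \ \cite{Pol17} & $\delta$ & $\min\{1,\frac12+\frac{2\delta-1}{2s_L}\}$\\ \hline
\end{tabular}
\end{table}

\paragraph{Noise-Diameter Tradeoff:}
Our first result allows any subexponential list size.
\begin{theorem*}
Let~$1/4<\delta<1/2$ and~$\alpha=\min\{1,\delta/(1-2\delta)\}$. Every $(\delta,\infty)$-list-decodable family has~$\diam_\delta\ge\alpha-o(1)$. Conversely, for every~$\varepsilon>0$ there is a family of positive rate with $\delta$-lists of constant size and~$\rad_\delta\le\alpha/2+\varepsilon$. It can be encoded and decoded in polynomial time.
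\end{theorem*}
Just past the Plotkin bound, the decoder can thus still output a word that is correct on nearly three quarters of the message bits. At~$\delta=0.3$ the fraction is~$5/8$. From~$\delta=1/3$ on, every list-decodable code has a list with two nearly opposite messages.

\paragraph{Dependence on the List Size:}
Blinovsky~\cite{Bli86} showed that the supremum of the error fractions that can be list decoded with list size~$L$ at positive rate is
\begin{equation}\label{eq:tau}
\tau_L:=\sum_{i=1}^{\lceil L/2\rceil}\frac1i\binom{2i-2}{i-1}4^{-i}.
\end{equation}
Thus~$\tau_1=\tau_2=1/4$ and~$\tau_3=\tau_4=5/16$, and~$\tau_L$ tends to~$\tau_\infty:=1/2$. In our general result, the noise level~$\delta_0$ at which the lists must be short may differ from the level~$\delta$ at which their diameter is measured. For~$0<\delta_0<\tau_L$ and~$1/4<\delta<1/2$, put
\begin{equation}\label{eq:alpha}
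\alpha(\delta,\delta_0,L):=\min\left\{1,\ \frac12+\frac{4\delta-1}{2(1-\delta_0/\tau_L)}\right\}.
\end{equation}
\begin{theorem*}
For every~$L\in\{1,2,\ldots,\infty\}$, every $(\delta_0,L)$-list-decodable family has~$\diam_\delta\ge\alpha(\delta,\delta_0,L)-o(1)$. For every~$\varepsilon>0$, a single such family of positive rate comes within~$\varepsilon$ of this bound for all~$\delta$ at once. For~$\delta\le\delta_0$ its radius is within~$\varepsilon$ of half the bound.
\end{theorem*}
For example, lists of size three are possible up to~$\delta=5/16$, but they can have diameter bounded away from~$1$ only for~$\delta<5/18$. The case~$L=1$ gives the exact tradeoff between the minimum distance of a code and its behavior beyond the Plotkin bound.

\paragraph{Separation Between Errors and Erasures:}
Under errors, short lists strictly increase the optimal diameter. Under erasures they do not.
\begin{theorem*}
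For every~$1/2<\delta<1$ and~$\varepsilon>0$ there is a family of positive rate in which, after a~$\delta$ fraction of erasures, the consistent messages are constant in number and have radius at most~$\delta/2+\varepsilon$. Every family has radius at least~$\delta/2-o(1)$.
\end{theorem*}
Section~\ref{sec:erasures} gives the exact value for each finite list size, and defines the quantity~$s_L$ of Table~\ref{tab:main}.

\subsection{Connections to Prior Works}

Kochman, Mazumdar and Polyanskiy~\cite{KMP12a,KMP12b} posed the \emph{adversarial joint source-channel problem}. It asks for the least value of~$\rad_\delta(f)$ when the bandwidth ratio~$B=n/k$ is prescribed and the list size is arbitrary. They analyzed repetition codes and repetitions of short codes. Further converse bounds appear in~\cite{YP15}, and large alphabets are treated in~\cite{MPRR16}. Extra bandwidth is not free in this problem, because the adversary's budget grows with~$n$. Uncoded transmission has radius~$\delta$, whereas $B$-fold repetition has radius~$2B\delta/(B+1)$ for odd~$B$. All of these codes have exponentially long lists beyond the Plotkin bound.

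Corollary~\ref{cor:jscc} draws the consequences of our results for this problem as~$B\to\infty$. For erasures it gives the exact answer. For errors it shows that the optimal radius jumps from~$0$ to exactly~$1/4$ at the Plotkin bound. We do not determine the rest of that curve when exponentially long lists are allowed.

The closest work is Polyanskiy's study of $(\alpha,\beta)$-maps~\cite{Pol17}, which send messages at distance more than~$\alpha$ to codewords at distance more than~$\beta$. He proved through the $\theta$-function that~$\alpha\ge\beta$ when~$\beta>1/2$. This is the first assertion of our Lemma~\ref{lem:subcube}, which we reprove because we need the stronger second assertion. Roozbehani and Polyanskiy~\cite{RP18} studied how the minimum distance of a \emph{linear} code limits the weight of the images of full-weight messages, and found the optimal tradeoff over large alphabets. Our case~$L=1$ answers a question of the same kind for binary codes, linear or not.

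We use two tools from the theory of zero-rate list decoding. The polynomial in Lemma~\ref{lem:catalan} is Blinovsky's~\cite{Bli86}. Passing from average radius to worst-case radius through Ramsey's theorem, and rounding a fractional center, follow Blinovsky and Alon, Bukh and Polyanskiy~\cite{ABP19}. For list decoding from erasures, including the threshold~$1-2^{-L}$, see Guruswami~\cite{Gur03}.

\subsection{Organization of the Paper}
Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:const} constructs optimal codes for errors and shows how to decode them efficiently. The matching lower bound is proved in Section~\ref{sec:simple} for subexponential lists and in Section~\ref{sec:fixed} for lists of fixed size. Section~\ref{sec:erasures} treats erasures, and Section~\ref{sec:open} returns to the joint source-channel problem and lists what remains open.

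\section{Overview}\label{sec:overview}

\subsection{Constructions}
Our code for errors devotes a fraction~$\lambda$ of its length to plain copies of the message, and the rest to a random code. The random part keeps the lists short, provided that~$(1-\lambda)\tau_L>\delta_0$. The copies push distant messages apart: two messages at distance~$\alpha$ receive codewords at distance about~$\lambda\alpha+(1-\lambda)/2$. They share a $\delta$-list only if this is at most~$2\delta$. Taking~$\lambda$ as large as possible gives~\eqref{eq:alpha}.

A set of small diameter does not in general have a center within half that diameter. Our lists do. By the minimax theorem it suffices to bound the average radius of every distribution on a list, and a convexity argument shows that the random part is least helpful for distributions on two points.

For erasures the optimal code is different. Every coordinate is a copy of one message bit, flipped with a fixed probability, independently for each message.

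\subsection{Diameter Lower Bounds}
The lower bounds compare the behavior of the code at two scales. Suppose that messages at distance more than~$\alpha$ never share a $\delta$-list. Since~$2\delta>1/2$, their codewords are negatively correlated. In the Fourier expansion of the encoding, only terms of low degree can produce such a correlation, so these terms have total weight at least about~$\sigma=(4\delta-1)/(2\alpha-1)$.

Terms of low degree hardly change when a small fraction of the message bits is rerandomized. Hence there is an exponentially large subcube of messages whose codewords have mean squared bias about~$\sigma$. We then show that any large family of words with this bias has~$L+1$ members in a ball of radius about~$\tau_L(1-\sigma)$. List decodability forces this radius to be at least~$\delta_0$, which is the bound~\eqref{eq:alpha}.

The last step also explains why the two constructions differ. For errors, the radius of a column, as a function of its squared bias, lies below the chord between the two endpoints. It is therefore best to use only fully biased and unbiased columns. For erasures, the probability that a column is constant is a convex function of its squared bias, and it is best to give all columns the same bias.

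\section{Preliminaries}\label{sec:prelim}

Inner products and norms are normalized: for~$u,v\in\mathbb R^n$ we put~$\langle u,v\rangle=\frac1n\sum_ju_jv_j$, $\|u\|_1=\frac1n\sum_j|u_j|$ and~$\|u\|_2^2=\langle u,u\rangle$. For words we have~$\Delta(u,v)=\frac12(1-\langle u,v\rangle)$, and we use this formula to define~$\Delta(p,v)$ for~$p\in[-1,1]^n$. If~$v$ is a random word with mean~$b$, then
\begin{equation}\label{eq:avg}
\min_{p\in[-1,1]^n}\E\,\Delta(p,v)=\tfrac12(1-\|b\|_1),
\end{equation}
and the minimum is attained at the word~$\sign(b)$, with ties broken arbitrarily. We call this quantity the \emph{average radius} of~$v$. The average radius of a finite family of words is that of a uniformly chosen member.

A pair of messages~$(x,x')$ is \emph{$\theta$-correlated}, for~$\theta\in[-1,1]$, if~$x$ is uniform and~$x'$ is obtained by flipping each bit independently with probability~$(1-\theta)/2$. For a code~$f$ let~$W_i=\frac1n\sum_j\sum_{|S|=i}\widehat{f_j}(S)^2$. These numbers are nonnegative and sum to~$1$, and for a $\theta$-correlated pair (see~\cite[Chapter~2]{OD14})
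\begin{equation}\label{eq:stab}
\Stab_\theta(f):=\E\langle f(x),f(x')\rangle=\sum_{i\ge0}W_i\theta^i .
\end{equation}

\begin{lemma}\label{lem:round}
Given words~$v_1,\ldots,v_M\in\pmo^n$ and~$p\in[-1,1]^n$, one can find in polynomial time a word~$z$ with~$\Delta(z,v_i)\le\Delta(p,v_i)+M/n$ for all~$i$.
\end{lemma}
\begin{proof}
Consider the polytope of all~$p'\in[-1,1]^n$ with~$\langle p',v_i\rangle=\langle p,v_i\rangle$ for every~$i$. At a vertex, all but at most~$M$ coordinates are~$\pm1$. Round these coordinates arbitrarily.
\end{proof}

\begin{lemma}\label{lem:catalan}
Let~$L$ be finite, let~$m=L+1$, and let~$a_1,\ldots,a_m$ be independent signs of mean~$b$. Then
\[
\phi(b):=\frac12\left(1-\frac{\E|a_1+\cdots+a_m|}{m}\right)
\]
satisfies~$\phi(0)=\tau_L$ and~$\phi(b)\le\tau_L(1-b^2)$.
\end{lemma}
\begin{proof}
By the ballot theorem, given the value~$S$ of the whole sum, the probability that no nonempty partial sum vanishes is~$|S|/m$. So~$2\phi(b)$ is the probability that the walk returns to zero within~$m$ steps. There are~$\frac2i\binom{2i-2}{i-1}$ paths that first return at step~$2i$, and each has probability~$((1-b^2)/4)^i$. Hence
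\[
\phi(b)=\sum_{i=1}^{\lfloor m/2\rfloor}\frac1i\binom{2i-2}{i-1}\left(\frac{1-b^2}{4}\right)^i .
\]
Compare with~\eqref{eq:tau}, using~$(1-b^2)^i\le1-b^2$.
\end{proof}

\section{Construction of a Code with Clustered Lists}\label{sec:const}

\begin{theorem}\label{thm:const}
Let~$L\in\{1,2,\ldots,\infty\}$, $0<\delta_0<\tau_L$ and~$\varepsilon>0$. There is a constant~$C$ such that for all large~$k$ and all~$n\ge Ck$ there is a $(\delta_0,L)$-list-decodable code~$f:\pmo^k\to\pmo^n$ with
\begin{align*}
\diam_\delta(f)&\le\alpha(\delta,\delta_0,L)+\varepsilon &&\text{for all } 1/4<\delta<1/2,\\
\rad_\delta(f)&\le\alpha(\delta,\delta_0,L)/2+\varepsilon &&\text{for all } 1/4<\delta\le\delta_0 .
\end{align*}
When~$L=\infty$, its $\delta_0$-lists have constant size.
\end{theorem}

Given a map~$g:\pmo^k\to\pmo^\ell$ and an integer~$t\ge1$, define
\begin{equation}\label{eq:code}
f(x):=(\underbrace{x,\ldots,x}_{t\text{ copies}},g(x)),\qquad n=tk+\ell,\qquad \lambda':=tk/n .
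\end{equation}
We split a received word accordingly as~$y=(y',y'')$, where~$y''$ has length~$\ell$. The first lemma bounds the spread of the lists using only the distance of~$g$.

\begin{lemma}\label{lem:center}
Suppose that~$\Delta(g(x),g(x'))\ge1/2-\eta$ for all~$x\ne x'$, where~$\eta>0$. Let~$\delta>1/4$ and
\[
D:=\frac14+\frac{\delta-1/4+\eta}{\lambda'} .
\]
Then every $\delta$-list~$\mathcal L$ of~$f$ has diameter at most~$2D$, and there is~$p\in[-1,1]^k$ with~$\Delta(p,x)\le\min\{D,1/2\}$ for all~$x\in\mathcal L$.
\end{lemma}
\begin{proof}
For a distribution~$\mu$ on~$\mathcal L$, let~$r(\mu)$ be the average radius of a message drawn from~$\mu$. We claim that~$r(\mu)\le D$.

Suppose first that every atom of~$\mu$ has mass at most~$1/2$. The distributions with this property form a polytope whose vertices are the uniform distributions on two points. The function~$\mu\mapsto\|\E_\mu g(x)\|_1$ is convex, and at a vertex it equals~$1-\Delta(g(x),g(x'))\le1/2+\eta$. By~\eqref{eq:avg}, the average radius of~$g(x)$ is therefore at least~$1/4-\eta/2$. The repeated message~$(x,\ldots,x)$ has average radius~$r(\mu)$. If~$\mathcal L$ is the list of~$y$, then
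\[
\delta\ \ge\ \E_\mu\Delta(f(x),y)\ \ge\ \lambda' r(\mu)+(1-\lambda')\left(\frac14-\frac\eta2\right),
\]
which gives~$r(\mu)\le D$.

For the uniform distribution on two messages we have~$r(\mu)=\Delta(x,x')/2$. So the case just treated shows that~$\mathcal L$ has diameter at most~$2D$. Now suppose that some~$x_0$ has mass more than~$1/2$. Then~$r(\mu)\le\E_\mu\Delta(x_0,x)\le\frac12\cdot2D$, and the claim follows.

Also~$r(\mu)\le1/2$ by~\eqref{eq:avg}. The minimax theorem now gives
\[
\min_{p\in[-1,1]^k}\ \max_{x\in\mathcal L}\Delta(p,x)=\max_\mu r(\mu)\le\min\{D,1/2\}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:random}
Let~$L$ be finite, $\eta>0$ and~$\ell\ge(L+2)k/\eta^2$. There is~$g:\pmo^k\to\pmo^\ell$ such that the images of any two distinct messages are at distance at least~$1/2-\eta$, and the images of any~$L+1$ distinct messages have average radius at least~$\tau_L-\eta$.
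\end{lemma}
\begin{proof}
Choose~$g$ uniformly at random. Each quantity in the statement is an average of~$\ell$ independent variables in~$[0,1]$. Their mean is~$1/2$ in the first case and, by Lemma~\ref{lem:catalan}, is~$\tau_L$ in the second. By Hoeffding's inequality, each condition fails with probability at most~$e^{-2\eta^2\ell}\le e^{-2(L+2)k}$. There are at most~$2\cdot2^{(L+1)k}$ conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
As~$L'\to\infty$, the function~$\alpha(\cdot,\delta_0,L')$ tends uniformly to~$\alpha(\cdot,\delta_0,\infty)$. So it suffices to treat finite~$L$.

Put~$\lambda=1-\delta_0/\tau_L\in(0,1)$. Fix a small~$\zeta\in(0,\lambda/2)$, and then~$\eta\in(0,\zeta]$ such that
\[
(1-\lambda+\zeta)(\tau_L-\eta)>\delta_0 .
\]
Let~$C=\max\{1/\zeta,(L+2)/((1-\lambda)\eta^2)\}$ and~$t=\lfloor(\lambda-\zeta)n/k\rfloor$. Then~$\lambda'\in[\lambda-2\zeta,\lambda-\zeta]$, and~$\ell=n-tk$ is large enough for Lemma~\ref{lem:random}. Take~$g$ from that lemma and define~$f$ by~\eqref{eq:code}.

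If~$L+1$ messages were in the $\delta_0$-list of~$y$, then the average distance of their codewords from~$y$ would be at least~$(1-\lambda')(\tau_L-\eta)>\delta_0$. Hence~$f$ is $(\delta_0,L)$-list-decodable.

If~$\zeta$ is small enough, then for all~$1/4<\delta<1/2$ the number~$D$ of Lemma~\ref{lem:center} satisfies
\[
\min\{D,1/2\}\le\min\left\{\frac14+\frac{\delta-1/4}{\lambda},\ \frac12\right\}+\frac\varepsilon2=\frac{\alpha(\delta,\delta_0,L)}2+\frac\varepsilon2 .
\]
This proves the bound on the diameter. For~$\delta\le\delta_0$ each $\delta$-list has at most~$L$ elements, so Lemma~\ref{lem:round} turns the point~$p$ of Lemma~\ref{lem:center} into a word at an additional cost of~$L/k\le\varepsilon/2$.
\end{proof}

\subsection{Efficient Decoding}
When any constant list size is acceptable, the random code can be replaced by a standard concatenated code.

\begin{fact}[Guruswami and Sudan~\cite{GS00}]\label{fact:gs}
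For every~$\eta>0$ there is a family of binary codes of positive rate and relative distance at least~$1/2-\eta$ that can be constructed, encoded, and list decoded from a~$1/2-\eta$ fraction of errors in polynomial time.
\end{fact}

\begin{theorem}\label{thm:efficient}
For every~$1/4<\delta<1/2$ and~$\varepsilon>0$ there is a family of positive rate with $\delta$-lists of constant size, and with polynomial-time algorithms for construction, encoding and decoding, such that the following holds for large~$k$. Given any~$y$ with~$\Delta(f(x),y)\le\delta$, the decoder outputs a word within distance~$\min\{\frac{\delta}{2-4\delta},\frac12\}+\varepsilon$ of~$x$.
\end{theorem}
\begin{proof}
Put~$\lambda=1-2\delta$, fix a small~$\zeta\in(0,\lambda/2)$, and let
\[
\gamma=\frac12-\frac{\delta}{1-\lambda+\zeta}>0,\qquad\eta=\min\{\zeta,\gamma^2\}.
\]
Take~$g$ from Fact~\ref{fact:gs}. Repeating its codewords a constant number of times preserves its properties, since the list decoder can be run on each copy. We may thus assume that~$\ell\ge k/\zeta$, and choose~$t$ in~\eqref{eq:code} so that~$\lambda'\in[\lambda-2\zeta,\lambda-\zeta]$.

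Every~$x$ in the $\delta$-list of~$y$ satisfies~$\Delta(g(x),y'')\le\delta/(1-\lambda')\le1/2-\gamma$. So we can compute the list by list decoding~$y''$ and discarding the messages that do not belong to it. If the list has~$M\ge1$ elements and their images under~$g$ have mean~$b$, then~\eqref{eq:avg} and the distance of~$g$ give
\[
4\gamma^2\le\|b\|_1^2\le\|b\|_2^2\le\frac1M+2\eta ,
\]
so~$M\le1/(2\gamma^2)$. The decoder finds the point~$p$ of Lemma~\ref{lem:center} by linear programming and rounds it by Lemma~\ref{lem:round}. As~$\zeta\to0$, the number~$D$ tends to~$\frac14+\frac{\delta-1/4}{1-2\delta}=\frac{\delta}{2-4\delta}$.
\end{proof}

\section{Simple Lower Bound for Subexponential Lists}\label{sec:simple}

\begin{theorem}\label{thm:simple}
Let~$0<\delta_0<1/2$ and~$1/4<\delta<1/2$. Every $(\delta_0,\infty)$-list-decodable family satisfies
\[
\diam_\delta(f)\ge\alpha(\delta,\delta_0,\infty)-o(1).
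\]
\end{theorem}

The following lemma is the main step of all our lower bounds. A \emph{subcube} of dimension~$d$ is a set of messages obtained by fixing all but~$d$ coordinates.

\begin{lemma}\label{lem:subcube}
Let~$\alpha<1$ and~$\beta>1/2$ be constants. Consider a family of codes in which any two messages at distance more than~$\alpha$ have codewords at distance at least~$\beta-o(1)$. Then~$\alpha\ge\beta$. Moreover, for every
\[
\sigma<\frac{2\beta-1}{2\alpha-1}
\]
there is~$c>0$ such that, for all large~$k$, some subcube~$Q$ of dimension at least~$ck$ satisfies~$\|\E_{x\in Q}f(x)\|_2^2\ge\sigma$.
\end{lemma}
\begin{proof}
Fix~$\rho$ with~$\max\{0,2\alpha-1\}<\rho<1$, and let~$(x,x')$ be $(-\rho)$-correlated. Each bit is flipped with probability~$(1+\rho)/2>\alpha$, so~$\Delta(x,x')>\alpha$ with probability~$1-o(1)$. Therefore
\[
\Stab_{-\rho}(f)\le1-2\beta+o(1).
\]
On the other hand, for every~$\theta\in[\rho,1]$ and~$i\ge1$ we have~$\rho^i\le(\rho/\theta)\theta^i$. So by~\eqref{eq:stab},
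\[
\Stab_{-\rho}(f)\ge-\sum_{i\ge1}W_i\rho^i\ge-\frac\rho\theta\,\Stab_\theta(f).
\]
Together these give
\begin{equation}\label{eq:scales}
\Stab_\theta(f)\ge\frac\theta\rho\,(2\beta-1)-o(1).
\end{equation}
For~$\theta=1$ the left side is~$1$, so~$\rho\ge2\beta-1>0$. This holds for every admissible~$\rho$, and hence~$\alpha\ge\beta$.

Now choose~$\rho$ close to~$2\alpha-1$ and~$\theta\in[\rho,1)$ close to~$1$, so that~$(\theta/\rho)(2\beta-1)>\sigma$. Form a random subcube~$Q$ as follows: independently for each coordinate, fix it to a uniform sign with probability~$\theta$, and leave it free otherwise. Two independent uniform points of~$Q$ form a $\theta$-correlated pair. Thus
\[
\E_Q\big\|\E_{x\in Q}f(x)\big\|_2^2=\Stab_\theta(f).
\]
The squared norm is at most~$1$, and~$Q$ has dimension at least~$(1-\theta)k/2$ with probability~$1-o(1)$. By~\eqref{eq:scales}, for large~$k$ some~$Q$ of at least this dimension has squared norm at least~$\sigma$.
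\end{proof}

\begin{corollary}\label{cor:biased}
Let~$L\in\{1,2,\ldots,\infty\}$, $0<\delta_0<\tau_L$ and~$1/4<\delta<1/2$. Suppose that a family has~$\diam_\delta(f)\le\alpha'$ for a constant~$\alpha'<\alpha(\delta,\delta_0,L)$. Then there are constants~$c>0$ and~$\sigma\in(0,1)$, with
\[
\tau_L(1-\sigma)<\delta_0,
\]
such that for all large~$k$ some subcube~$Q$ of dimension at least~$ck$ satisfies~$\|\E_{x\in Q}f(x)\|_2^2\ge\sigma$.
\end{corollary}
\begin{proof}
Two words at distance at most~$2\delta-2/n$ lie in a common ball of radius~$\delta$. Since~$n\ge k\to\infty$ and~$\alpha'<1$, Lemma~\ref{lem:subcube} applies with~$\alpha'$ and~$\beta=2\delta$. It gives~$\alpha'\ge2\delta>1/2$. By~\eqref{eq:alpha},
\[
0<1-\frac{\delta_0}{\tau_L}<\frac{4\delta-1}{2\alpha'-1}\le1 .
\]
Take~$\sigma$ strictly between the two middle terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
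If the bound fails, then Corollary~\ref{cor:biased} applies to an infinite subfamily. Let~$b=\E_{x\in Q}f(x)$ and~$y=\sign(b)$. The entries of~$b$ lie in~$[-1,1]$, so~$\|b\|_1\ge\|b\|_2^2\ge\sigma$, and
\[
\E_{x\in Q}\Delta(f(x),y)\le\frac{1-\sigma}2<\delta_0 .
\]
By Markov's inequality, the $\delta_0$-list of~$y$ contains at least a~$1-\frac{1-\sigma}{2\delta_0}$ fraction of~$Q$. It therefore has size~$\Omega(2^{ck})$, a contradiction.
\end{proof}

\section{Lower Bound for Lists of Fixed Size}\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
Let~$L$ be finite, $0<\delta_0<\tau_L$ and~$1/4<\delta<1/2$. Every $(\delta_0,L)$-list-decodable family satisfies
\[
\diam_\delta(f)\ge\alpha(\delta,\delta_0,L)-o(1).
\]
\end{theorem}

We need only~$L+1$ codewords in a ball, but the ball must now be smaller. We obtain it from a version of Blinovsky's bound for biased families.

\begin{lemma}\label{lem:ramsey}
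Let~$L$ be finite, $\sigma\in(0,1)$ and~$\delta_0>\tau_L(1-\sigma)$. There is a constant~$N$ with the following property. Let~$n\ge N$, and let~$(v_x)_{x\in Q}$ be a family of at least~$N$ words in~$\pmo^n$, not necessarily distinct, whose mean~$b$ satisfies~$\|b\|_2^2\ge\sigma$. Then there are~$L+1$ distinct indices whose words lie in one ball of radius~$\delta_0$.
\end{lemma}
\begin{proof}
Put~$m=L+1$. Choose~$\sigma'\in(0,\sigma)$ and~$\eta>0$ such that
\begin{equation}\label{eq:slack}
\tau_L(1-\sigma')+(2^m+m^2)\eta<\delta_0 .
\end{equation}

We first pass to a subfamily in which the bias is hereditary. Let~$u=b/\|b\|_2$. The numbers~$\langle v_x,u\rangle$ are at most~$1$ and have mean at least~$\sqrt\sigma$. Hence the set
\[
Q':=\{x\in Q:\langle v_x,u\rangle\ge\sqrt{\sigma'}\}
\]
contains at least a~$\sqrt\sigma-\sqrt{\sigma'}$ fraction of~$Q$. By the Cauchy--Schwarz inequality, the mean~$b'$ of any nonempty subfamily of~$Q'$ satisfies~$\|b'\|_2^2\ge\sigma'$.

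Next we make the subfamily symmetric. For~$S\subseteq Q'$ put
\[
M(S):=\frac1n\sum_{j=1}^n\prod_{x\in S}v_{x,j}\in[-1,1].
\]
Split~$[-1,1]$ into finitely many intervals of length at most~$\eta$, and color~$S$ by the interval containing~$M(S)$. Apply Ramsey's theorem to the subsets of size~$1,2,\ldots,m$ in turn. If~$N$ is large enough, we obtain~$H\subseteq Q'$ with~$|H|\ge\max\{m,1/\eta\}$ such that
\begin{equation}\label{eq:homog}
|M(S)-M(S')|\le\eta\qquad\text{whenever } S,S'\subseteq H\text{ and }|S|=|S'|\le m .
\end{equation}

For a tuple~$T=(x_1,\ldots,x_m)\in H^m$, let~$p_T\in\{-1,0,1\}^n$ be the coordinatewise sign of~$v_{x_1}+\cdots+v_{x_m}$, where now~$\sign(0)=0$. Put~$A(T)=\langle p_T,v_{x_1}\rangle$. On~$\pmo^m$ we can expand
\[
a_1\sign(a_1+\cdots+a_m)=\sum_{I\subseteq[m]}c_I\prod_{i\in I}a_i ,\qquad |c_I|\le1 .
\]
When the entries of~$T$ are distinct, this gives~$A(T)=\sum_Ic_I\,M(\{x_i:i\in I\})$. By~\eqref{eq:homog}, the values of~$A$ on any two tuples with distinct entries differ by at most~$2^m\eta$.

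Now draw~$T$ uniformly from~$H^m$, and let~$b'$ be the mean of the words indexed by~$H$. In column~$j$ we see~$m$ independent signs of mean~$b'_j$. By symmetry, $\E[a_1\sign(a_1+\cdots+a_m)]=\E|a_1+\cdots+a_m|/m$ for such signs. So Lemma~\ref{lem:catalan} gives
\[
\E A(T)=1-\frac2n\sum_j\phi(b'_j)\ge1-2\tau_L\big(1-\|b'\|_2^2\big)\ge1-2\tau_L(1-\sigma').
\]
The tuple has a repeated entry with probability at most~$\binom m2/|H|$, and~$|A|\le1$. Conditioning on distinct entries therefore changes the expectation by at most~$m^2\eta$. It follows that \emph{every} tuple with distinct entries satisfies
\[
A(T)\ge1-2\tau_L(1-\sigma')-(2^m+m^2)\eta .
\]

Fix one such tuple. Reordering it does not change~$p_T$, so for each~$i$ we get
\[
\Delta(p_T,v_{x_i})\le\tau_L(1-\sigma')+\tfrac12(2^m+m^2)\eta .
\]
Lemma~\ref{lem:round} replaces~$p_T$ by a word at an additional cost of~$m/n\le m/N$. For large~$N$, the total is below~$\delta_0$ by~\eqref{eq:slack}.
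\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If the bound fails, then Corollary~\ref{cor:biased} applies to an infinite subfamily. Both~$n$ and~$|Q|$ tend to infinity, so Lemma~\ref{lem:ramsey} applies to the words~$(f(x))_{x\in Q}$ for large~$k$. It yields a $\delta_0$-list with~$L+1$ messages, a contradiction.
\end{proof}

\section{Erasures}\label{sec:erasures}

In this section a \emph{list} is the set of messages consistent with a received word in which at most~$\delta n$ symbols are erased and the others are intact. Its diameter and radius are defined as before. For finite~$L\ge2$ put~$m=L+1$ and
\[
\psi(s):=\left(\frac{1+\sqrt s}2\right)^m+\left(\frac{1-\sqrt s}2\right)^m=2^{1-m}\sum_{i\ge0}\binom m{2i}s^i .
\]
Then~$\psi(b^2)$ is the probability that~$m$ independent signs of mean~$b$ are all equal. On~$[0,1]$ the function~$\psi$ is convex and increases strictly from~$2^{-L}$ to~$1$. For~$1/2<\delta<1-2^{-L}$, let~$s_L\in(0,1)$ be the solution of~$\psi(s_L)=1-\delta$, and put
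\[
\alpha_L^{\mathrm{er}}:=\min\left\{1,\ \frac12+\frac{2\delta-1}{2s_L}\right\}.
\]
For fixed~$s<1$ we have~$\psi(s)\to0$ as~$L\to\infty$. Hence~$s_L\to1$ and~$\alpha_L^{\mathrm{er}}\to\delta$.

\begin{theorem}\label{thm:erasure}
Let~$L\ge2$ be finite and~$1/2<\delta<1-2^{-L}$.
\begin{enumerate}
\item Every family with lists of size at most~$L$ has a list of diameter at least~$\alpha_L^{\mathrm{er}}-o(1)$. Every family, whatever its list size, has a list of diameter at least~$\delta-o(1)$.
\item For every~$\varepsilon>0$, every large enough integer~$B$ and all large~$k$, there is a code of length~$Bk$ whose lists have size at most~$L$ and radius at most~$\alpha_L^{\mathrm{er}}/2+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the lower bounds]
Two codewords at distance at most~$\delta$ are consistent with a common received word. So if all lists have diameter at most a constant~$\alpha'<1$, then Lemma~\ref{lem:subcube} applies with~$\beta=\delta$. It gives~$\alpha'\ge\delta$, which is the second assertion.

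Suppose that~$\alpha'<\alpha_L^{\mathrm{er}}$. Then~$s_L<(2\delta-1)/(2\alpha'-1)\le1$. The lemma provides a constant~$\sigma\in(s_L,1)$ and subcubes~$Q$ of growing dimension whose codewords have mean~$b$ with~$\|b\|_2^2\ge\sigma$. Draw~$m$ messages independently from~$Q$. By Jensen's inequality, the expected fraction of coordinates on which all their codewords agree is
\[
\frac1n\sum_j\psi(b_j^2)\ge\psi(\sigma)>1-\delta .
\]
The messages are distinct with probability~$1-o(1)$. So for large~$k$ there are~$m$ distinct messages whose codewords agree on at least~$(1-\delta)n$ coordinates. Erasing the other coordinates gives a list of size more than~$L$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix~$s\in(0,s_L)$ and~$0<\eta<1-\delta-\psi(s)$, and let~$B\ge m/\eta^2$. Index the coordinates by pairs~$(i,j)\in[k]\times[B]$ and define
\[
f(x)_{i,j}:=x_i\,\xi_{x,i,j},
\]
where the~$\xi_{x,i,j}$ are independent signs of mean~$\sqrt s$. Write~$a=(1+\sqrt s)/2$ and~$\bar a=1-a$.

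For a set~$T$ of messages with~$2\le|T|\le m$, let~$A(T)$ be the fraction of coordinates on which all their codewords agree. Let~$u(T)$ be the fraction of message coordinates on which the messages do \emph{not} all agree. We bound~$\E A(T)$ in two ways.

If~$|T|=m$ and exactly~$h$ of the messages have~$x_i=1$, then the codewords agree at~$(i,j)$ with probability~$a^h\bar a^{m-h}+\bar a^ha^{m-h}$. This is at most~$a^m+\bar a^m$, because~$(a^h-\bar a^h)(a^{m-h}-\bar a^{m-h})\ge0$. So~$\E A(T)\le\psi(s)$.

For any~$T$, two codewords agree at~$(i,j)$ with probability~$(1+s)/2$ if their messages agree at~$i$, and with probability~$(1-s)/2$ otherwise. Choosing a disagreeing pair wherever there is one, we get~$\E A(T)\le\frac{1+s}2-s\,u(T)$.

By Hoeffding's inequality, $A(T)>\E A(T)+\eta$ has probability at most~$e^{-2\eta^2Bk}\le e^{-2mk}$. There are at most~$2^{mk}$ sets~$T$, so we may fix~$f$ for which none of these events occurs.

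Any such set~$T$ that is contained in a list has~$A(T)\ge1-\delta>\psi(s)+\eta$. By the first bound, lists have at most~$L$ elements. By the second, a list~$T$ with at least two elements satisfies
\[
u(T)\le\frac12+\frac{2\delta-1+2\eta}{2s}.
\]
Let~$p$ equal the common value of the messages of~$T$ where they all agree, and~$0$ elsewhere. Then~$\Delta(p,x)=u(T)/2$ for all~$x\in T$, so by Lemma~\ref{lem:round} the radius of~$T$ is at most~$u(T)/2+L/k$. Since also~$u(T)\le1$, it remains to take~$s$ close to~$s_L$ and~$\eta$ small.
\end{proof}

\section{Summary and Open Problems}\label{sec:open}

We have determined the optimal diameter and radius of the lists of positive-rate binary codes beyond the Plotkin bound, for errors and for erasures and for every list size. To state the consequence for the joint source-channel problem, let~$D(\delta,B)$ be the upper limit, as~$k\to\infty$, of the least radius of a code of length~$Bk$ under a~$\delta$ fraction of errors. Here~$B$ is a positive integer and the list size is arbitrary. Define~$D^{\mathrm{er}}(\delta,B)$ in the same way for erasures.

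\begin{corollary}\label{cor:jscc}
For~$1/2<\delta<1$ we have~$\lim_{B\to\infty}D^{\mathrm{er}}(\delta,B)=\delta/2$. For~$1/4<\delta<1/2$ we have
\[
\delta\le\liminf_{B\to\infty}D(\delta,B)\le\limsup_{B\to\infty}D(\delta,B)\le\min\left\{\frac{\delta}{2-4\delta},\frac12\right\}.
\]
In particular, both limits tend to~$1/4$ as~$\delta\downarrow1/4$.
\end{corollary}
\begin{proof}
The radius is at least half of the diameter, so both lower bounds follow from the first assertion of Lemma~\ref{lem:subcube}, with~$\beta=\delta$ for erasures and~$\beta=2\delta$ for errors. The upper bounds follow from Theorem~\ref{thm:erasure} with~$L$ large, and from Theorem~\ref{thm:const} with~$L=\infty$ and~$\delta_0=\delta$.
\end{proof}

The gap for errors remains open. By Theorem~\ref{thm:simple}, any improvement of the upper bound must use exponentially long lists. A second question concerns the rate. Our lower bounds hold at every rate, while our constructions approach them only as the rate tends to zero, and we do not know the optimal tradeoff at a fixed rate. Finally, it would be interesting to match Theorem~\ref{thm:erasure}, and Theorem~\ref{thm:const} for a prescribed finite~$L$, with explicit and efficiently decodable codes.

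\subsection{Larger Alphabets}
We have considered only binary codes. Two of our steps rely on this: the ballot identity in Lemma~\ref{lem:catalan}, and the fact that the average radius of any distribution is at most one half. Over a larger alphabet a short list can have radius well above one half, so the diameter and the radius may lead to different tradeoffs. We leave their determination open.

\end{document}
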